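\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ifi}{\operatorname{ifib}}

\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\begin{document}
\title{Integral excision for K-theory via two by two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dundas and Kittang that the
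homotopy fiber of the integral cyclotomic trace satisfies excision.
Every Milnor square is a composite of two squares built from rings of
$2\times2$ matrices, and each of the two is handled by one
localization sequence, that of an idempotent.

The same sequence reproves the result of Land and Tamme that truncating
invariants are insensitive to nilpotent ideals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a ring is obtained by gluing two rings along a common quotient,
one would like to recover its algebraic K-theory from that of the
pieces. The Mayer--Vietoris sequence of Milnor and Bass does this in
low degrees, but it does not continue upwards.

Topological cyclic homology has the same shortcoming. Dundas and
Kittang \cite{DK13} showed that the cyclotomic trace identifies the
two failures integrally, so that the missing term in K-theory can be
calculated in $TC$. The purpose of this note is to deduce their theorem
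from the Dundas--Goodwillie--McCarthy theorem on nilpotent extensions
by a small calculation with matrices.

\begin{theo}\label{thm:main}
Let
\[
\A=\left\{\begin{CD}
A@>>>B\\
@VVV@VV{g}V\\
C@>>{p}>D
\end{CD}\right\}
\]
be a homotopy cartesian square of connective ring spectra such that
$\pi_0p$ is surjective. Then the cube $K(\A)\to TC(\A)$ given by the
cyclotomic trace is homotopy cartesian.
\end{theo}

\begin{remark}
\begin{enumerate}
\item In \cite[Theorem 1.1]{DK13} all the maps are required to be
$0$-connected, that is, surjective on $\pi_0$. Land and Tamme
\cite{LT} showed that one surjection is enough. Our proof has no use
for a second one.
\item Here $TC$ is Goodwillie's integral topological cyclic homology
and $K$ is nonconnective K-theory. The statement for connective
K-theory is deduced in Remark \ref{rem:connective}.
\end{enumerate}
\end{remark}

\subsection{Notation}
\label{sec:notation}

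Rings and ring spectra are associative and unital, and a \emph{ring}
is always discrete. Modules are right modules and complexes are graded
homologically. The stable $\infty$-category of perfect $R$-modules is
denoted $\Perf(R)$. A \emph{Milnor square} is a pullback square of
rings, labeled as in Theorem \ref{thm:main}, in which $p$ is
surjective. Fibers and cartesian squares of spectra are meant in the
homotopical sense, and $\Kinv$ is the fiber of the trace $K\to TC$.

\subsection{Side results}
\label{sec:side}

The argument applies to every truncating invariant in the sense
recalled in Section \ref{sec:trunc}. It therefore gives a new proof of
the following result of Land and Tamme
\cite[Theorem 3.3 and Corollary 3.5]{LT}.

\begin{prop}\label{prop:side}
Let $E$ be a truncating invariant.
\begin{enumerate}
\item\label{it:milnor} $E$ takes Milnor squares to cartesian squares.
\item\label{it:nil} If $I$ is a nilpotent ideal in a ring $A$, then
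$E(A)\to E(A/I)$ is an equivalence.
\end{enumerate}
\end{prop}

Only the first part is used for Theorem \ref{thm:main}.

\subsection{The core of the proof of Theorem \ref{thm:main}}
\label{sec:core}

We have to show that $\Kinv(\A)$ is cartesian. The
Dundas--Goodwillie--McCarthy theorem lets us assume that $\A$ is a
Milnor square. Together with localization, it also shows that an
idempotent $e$ in a ring $R$ gives a fiber sequence
\[
\Kinv(eRe)\to\Kinv(R)\to\Kinv(R/ReR).
\]
Put $I=\ker p$ and factor $\A$ as
\[
\begin{CD}
A@>>>\begin{pmatrix}A&I\\C&C\end{pmatrix}@>>>B\\
@VVV@VVV@VVV\\
C@>>>\begin{pmatrix}C&I\\C&C\end{pmatrix}@>>>D.
\end{CD}
\]
The horizontal maps on the left include the upper left corners. For
both matrix rings, killing this corner leaves $D$. So $\Kinv$ of the
left square is cartesian. The horizontal maps on the right kill the
lower right corners, and for both matrix rings this corner is $C$. So
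$\Kinv$ of the right square is cartesian, and the theorem follows.

\subsection{Earlier work}
\label{sec:earlier}

The proof in \cite{DK13} uses an arithmetic square to combine
Corti\~nas' rational theorem \cite{Cor} with the profinite theorem of
Geisser and Hesselholt \cite{GH}, extended to ring spectra in
\cite{DK08}. The gluing requires an analysis of the Tate and fixed
point spectra of $THH$. None of this is needed here.

The simplest proof we know of, and the closest to ours, is that of
Land and Tamme \cite{LT}, which builds on \cite{Tamme}; see also
\cite[\S6]{MN} for excision in the language of dualizable categories.
We use the same two properties of $\Kinv$ as they do. We also take from
them the idea of replacing a Verdier quotient with a connective
endomorphism ring spectrum by $\pi_0$ of that spectrum.

Land and Tamme embed $\Perf(A)$ in a lax pullback of
$\infty$-categories, and calculate the invariants of the lax pullback
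by additivity. From the quotient they construct a new homotopy coherent
square of ring spectra, which they compare with $\A$. Finally they
identify the new corner with the derived tensor product of $B$ and $C$
over $A$. In return they can describe the failure of excision for all
localizing invariants.

The present proof does without these steps. The perfect complexes over
the upper matrix ring play the part of the lax pullback, but the
comparison with $\A$ is now a strictly commutative diagram of ordinary
rings. No derived tensor product is calculated. The only homological
algebra is the truncation of one chain complex in Lemma
\ref{lem:idem}.

The ingredients have a history of their own. That the derived quotient
by an idempotent is connective, with the expected $\pi_0$, is well
known; see \cite[\S9]{BCL} and \cite[\S2]{ES}. Our argument for it is
an easy case of one used for weight structures by Bondarko and Sosnilo
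\cite[\S2.1]{BS}. For the conductor square of a nodal curve, the upper
matrix ring is the Auslander order of Burban and Drozd \cite{BD}, and
Chen and Xi \cite{CX} have studied the K-theory of such matrix rings by
means of idempotents. What we have not found in the literature is the
factorization above and its use for excision.

\section{Excision and idempotents}
\label{sec:idem}

\subsection{Truncating invariants}
\label{sec:trunc}

Let $E$ be a functor from small idempotent complete stable
$\infty$-categories to spectra, and write $E(R)=E(\Perf(R))$. One calls
$E$ \emph{localizing} if $E(0)\simeq0$ and
\[
E(\cN)\to E(\cC)\to E(\cQ)
\]
is a fiber sequence whenever $\cN$ is a thick subcategory of $\cC$ and
$\cQ$ is the idempotent completion of the Verdier quotient $\cC/\cN$.
A localizing $E$ is \emph{truncating} if $E(Q)\to E(\pi_0Q)$ is an
equivalence for all connective ring spectra $Q$
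\cite[Definition 3.1]{LT}. We fix a truncating $E$ throughout this
section.

We use two standard facts.

\begin{itemize}
\item[(V)] (Verdier; see \cite[Theorem I.3.3]{NS}.) An exact functor
which vanishes on $\cN$ factors uniquely through $\cC/\cN$. Every
morphism $Z\to Z'$ in $\cC/\cN$ is homotopic to a fraction $s^{-1}y$,
where $y\colon Z\to Y$ and $s\colon Z'\to Y$ are morphisms in $\cC$
and the fiber of $s$ lies in $\cN$.
\item[(M)] (Morita theory; see \cite{SS} and \cite[\S7.1.2]{HA}.) If
$\cC$ is generated as a thick subcategory by an object $Z$, then
$\cC\simeq\Perf(\End Z)$. Under these equivalences, an exact functor
which preserves chosen generators is extension of scalars along the
induced map of endomorphism ring spectra.
\end{itemize}

\subsection{Corners}
\label{sec:corners}

If $e$ is an idempotent in a ring $R$, the inclusion of the
\emph{corner} $eRe$ into $R$ need not preserve the unit. It still
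induces a map on $E$. Indeed, finitely generated projective modules can
be modeled by idempotent matrices, to which any additive and
multiplicative map can be applied entrywise. Passing to bounded
complexes makes $\Perf$, and hence $E$, a functor on the ordinary
category of rings and not necessarily unital homomorphisms.

In this category we have a commutative square
\begin{equation}\label{eq:corner}
\begin{CD}
eRe@>>>R\\
@VVV@VVV\\
0@>>>R/ReR,
\end{CD}
\end{equation}
which is natural in the pair $(R,e)$.

\begin{lemma}\label{lem:idem}
The functor $E$ takes \eqref{eq:corner} to a cartesian square. That is,
there is a fiber sequence
\[
E(eRe)\to E(R)\to E(R/ReR),
\]
natural in $(R,e)$.
\end{lemma}

\begin{proof}
The functor $\Perf(eRe)\to\Perf(R)$ takes $eRe$ to the projective
module $eR$, whose endomorphism ring is $eRe$. It is therefore fully
faithful. Its essential image $\cN$ consists, up to equivalence, of the
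bounded complexes of summands of finite sums of copies of $eR$.

The idempotent completion of $\Perf(R)/\cN$ is generated by $R$. By (M)
it is $\Perf(Q)$, where $Q$ is the endomorphism ring spectrum of $R$ in
the quotient. Extension of scalars to $R/ReR$ kills $eR$, so by (V) and
(M) the projection factors as
\[
R\to Q\to R/ReR.
\]
Since $E$ is localizing, $E(eRe)\to E(R)\to E(Q)$ is a fiber sequence.
Since $E$ is truncating, it remains to show that $Q$ is connective and
that $\pi_0Q\to R/ReR$ is an isomorphism.

By (V), an element of $\pi_nQ$ is a fraction
\[
R[n]\xrightarrow{\ y\ }Y\xleftarrow{\ s\ }R,
\]
where $Y$ is the mapping cone of a chain map $u\colon X\to R$ with $X$
a complex in $\cN$ as above, and $s$ is the inclusion. The terms of $X$
in negative degrees form a subcomplex $X'$, which lies in $\cN$ and on
which $u$ vanishes. The projection from $Y$ to the cone of $X/X'\to R$
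is invertible in the quotient. So we may replace $X$ by $X/X'$ without
changing the fraction.

Now $Y$ is zero in negative degrees, and $s$ identifies $R$ with $Y_0$.
If $n<0$, then $y=0$. If $n=0$, then $y=sr$ for some
$r\in\End_R(R)=R$, and the fraction is the image of $r$. Hence $Q$ is
connective and $R\to\pi_0Q$ is onto.

This ring homomorphism kills $e$, because the endomorphism $e$ of $R$
factors through $eR$. So we have maps $R/ReR\to\pi_0Q\to R/ReR$, of
which the first is onto and the composite is the identity. Both are
therefore isomorphisms.
\end{proof}

The quotients that occur below are read off as follows. If $e$ and $f$
are idempotents with $e+f=1$, then three of the summands in
$R=eRe\oplus eRf\oplus fRe\oplus fRf$ lie in $ReR$, and the fourth
meets $ReR$ in $fReRf$. Hence
\begin{equation}\label{eq:quot}
R/ReR\cong fRf/(fRe\cdot eRf).
\end{equation}

\subsection{Proof of Proposition \ref{prop:side}}
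\label{sec:proofside}

\begin{proof}[Proof of part \eqref{it:milnor}]
Let $A=B\times_DC$, where $p\colon C\to D$ is surjective with kernel
$I$. Let
\[
S=\begin{pmatrix}C&I\\C&C\end{pmatrix}\subseteq M_2(C)
\]
be the ring of matrices with upper right entry in $I$. Applying $p$ to
the upper left entry gives a ring homomorphism $q\colon S\to D$. Its
composite with the corner inclusion $c\mapsto\operatorname{diag}(c,0)$
is $p$. Pulling this factorization of $p$ back along $g\colon B\to D$
gives a commutative diagram
\begin{equation}\label{eq:factor}
\begin{CD}
A@>>>R@>>>B\\
@VVV@VVV@VV{g}V\\
C@>>>S@>>{q}>D
\end{CD}
\qquad\qquad
R=B\times_DS\cong\begin{pmatrix}A&I\\C&C\end{pmatrix},
\end{equation}
whose outer rectangle is the given Milnor square.

The ring $R$ has the complementary idempotents
$e_1=(1,\operatorname{diag}(1,0))$ and
$e_2=(0,\operatorname{diag}(0,1))$. We use the same names for their
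images in $S$. In both rings the products of the off-diagonal parts
fill out a copy of $I$ in each diagonal corner; in the corner $A$ this
copy is $0\times I$. Since $p$ is onto, $C/I=D$ and $A/(0\times I)=B$.
By \eqref{eq:quot} the corners and quotients are as follows.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{e_1}&\multicolumn{2}{c}{e_2}\\
&\text{corner}&\text{quotient}&\text{corner}&\text{quotient}\\\hline
R&A&D&C&B\\
S&C&D&C&D
\end{array}
\]
The homomorphism $R\to S$ does not change lower right entries. It
therefore induces the identity in the two middle columns of the table.
The corner inclusions for $e_1$ are the left horizontal maps in
\eqref{eq:factor}, and the quotient maps for $e_2$ are the right
horizontal maps.

Lemma \ref{lem:idem}, applied to $e_1$ and to $e_2$, now gives two maps
of horizontal fiber sequences
\[
\minCDarrowwidth18pt
\begin{CD}
E(A)@>>>E(R)@>>>E(D)\\
@VVV@VVV@|\\
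E(C)@>>>E(S)@>>>E(D)
\end{CD}
\qquad\quad
\begin{CD}
E(C)@>>>E(R)@>>>E(B)\\
@|@VVV@VVV\\
E(C)@>>>E(S)@>>>E(D).
\end{CD}
\]
The first shows that $E$ takes the left square of \eqref{eq:factor} to
a cartesian square. The second shows the same for the right square.
Hence $E$ takes the outer rectangle to a cartesian square.
\end{proof}

\begin{proof}[Proof of part \eqref{it:nil}]
By induction we may assume that $I^2=0$. The matrices with first row
zero and second row in $I$ then form an ideal in
$\left(\begin{smallmatrix}A&I\\A&A\end{smallmatrix}\right)$. Let
\[
R=\begin{pmatrix}A&I\\A/I&A/I\end{pmatrix}
\]
be the quotient, with diagonal idempotents $e_1$ and $e_2$. We have
$e_2Re_1\cdot e_1Re_2=0$, so $e_2Re_2\to R/Re_1R$ is an isomorphism by
\eqref{eq:quot}. Thus the fiber sequence for $e_1$ splits, and the two
corner inclusions give an equivalence
$E(A)\vee E(e_2Re_2)\simeq E(R)$. The fiber sequence for $e_2$ now says
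that $E(A)\to E(R/Re_2R)$ is an equivalence. By \eqref{eq:quot},
$R/Re_2R=A/I$.
\end{proof}

\section{Ring spectra and the cyclotomic trace}
\label{sec:trace}

We quote two facts about the trace. Neither proof uses excision.

The first is that $K$ and integral $TC$ are localizing invariants and
that the trace is a natural transformation between them. See \cite{BGT}
and \cite{BM} for localization and the trace, \cite[\S II.4]{NS} for
the comparison of the definitions of integral $TC$, and the proof of
\cite[Corollary 3.6]{LT} for the statement in this form. It follows
that $\Kinv$ is localizing. The second fact is the theorem on nilpotent
extensions.

\begin{theo}[Dundas--Goodwillie--McCarthy {\cite[Theorem 7.0.0.2]{DGM}}]
\label{thm:DGM}
If a map $R\to R'$ of connective ring spectra induces a surjection with
nilpotent kernel on $\pi_0$, then $\Kinv(R)\to\Kinv(R')$ is an
equivalence.
\end{theo}

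It makes no difference here whether K-theory is taken to be connective.
The K-groups in degrees $\leq0$ depend only on $\pi_0$
\cite[Theorem 9.53]{BGT}, and they are unchanged by nilpotent
extensions of rings \cite{Bass}. The case $R'=\pi_0R$ of the theorem
shows that $\Kinv$ is truncating.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar\A$ be the Milnor square with corners $\pi_0B$, $\pi_0C$,
$\pi_0D$ and
\[
\bar A=\pi_0B\times_{\pi_0D}\pi_0C.
\]
There is a map of squares $\A\to\pi_0\A\to\bar\A$. Since $\A$ is
homotopy cartesian, we have an exact sequence of $\pi_0A$-modules
\[
\pi_1D\xrightarrow{\ \partial\ }\pi_0A\to\pi_0B\oplus\pi_0C\to\pi_0D.
\]
So $\pi_0A\to\bar A$ is surjective, and its kernel $N$ is the image of
$\partial$. The ring $\pi_0A$ acts on $\pi_1D$ through $\pi_0D$, where
$N$ maps to zero. Thus $\partial(x)n=\partial(xn)=0$ for $x\in\pi_1D$
and $n\in N$, which means that $N^2=0$.

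Theorem \ref{thm:DGM} therefore applies at all four corners, and
$\Kinv(\A)\to\Kinv(\bar\A)$ is an equivalence of squares. The target is
cartesian by Proposition \ref{prop:side}\eqref{it:milnor}. Hence
$\Kinv(\A)$ is cartesian, and this is equivalent to the cube
$K(\A)\to TC(\A)$ being cartesian.
\end{proof}

\begin{remark}\label{rem:connective}
Write $\ifi$ for the iterated fiber of a cube. By Theorem
\ref{thm:main}, the cube $\tau_{\geq0}K(\A)\to TC(\A)$ formed with
connective K-theory has iterated fiber
\[
\Omega\,\ifi\tau_{<0}K(\A).
\]
This spectrum has homotopy only in degrees $\leq-2$, so the cube of
underlying infinite loop spaces is homotopy cartesian.

For the statement about spectra the negative K-groups are needed, even
when all maps are surjective. Let $k$ be a field, and let $B=C=k[x]$
map to $D=k\times k$ by evaluation at $0$ and $1$. These three rings
are regular and have no negative K-groups, whereas Bass'
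Mayer--Vietoris sequence gives $K_{-1}(A)\cong\Z$.
\end{remark}

\end{document}
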